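# The hereditary Gordon–Lewis property without cotype 2, and a weak Hilbert space without the Gaussian average property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casazza and Nielsen proved that the Gaussian average property (GAP) and the Gordon–Lewis property GL₂ are equivalent for spaces of cotype 2. We extend this equivalence to all subspaces of $Y\oplus T^{(2)}$, where $Y$ has cotype 2 and $T^{(2)}$ is the 2-convexified Tsirelson space. We also prove that every quotient of a subspace of $T^{(2)}$ has the full Gordon–Lewis property. This answers negatively their problem whether a space all of whose subspaces have GL₂ must have cotype 2. In the other direction, we construct a weak Hilbert space that has GAP and fails GL₂. Its dual is a weak Hilbert space that embeds into no Banach lattice of finite cotype.

## 1. Introduction

All spaces are real, and subspaces are closed. The letter $H$ denotes a finite-dimensional Hilbert space, and $|\cdot|$ a Euclidean norm. For $u:H\to E$ put $\ell(u)=(\mathbb E\|u\gamma\|^2)^{1/2}$, where $\gamma$ is a standard Gaussian vector in $H$. We write $\pi_p$ for the $p$-summing norm and $\gamma_1$ for the norm of factorization through $L_1$.

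A space $E$ has **GAP** if $\ell(u)\le K\pi_1(u^*)$ for all $u:H\to E$. It has **GL** if $\gamma_1(S)\le K\pi_1(S)$ for all operators $S$ from $E$ into finite-dimensional spaces. It has **GL₂** if this holds for all $S:E\to H$. The best constants are denoted by $\operatorname{gap}(E)$, $\operatorname{gl}(E)$ and $\operatorname{gl}_2(E)$.

### Previously known results

Casazza and Nielsen [CN] proved the following. We use the numbering of the arXiv version.

* GL₂ and finite cotype imply GAP (Theorem 1.3). Subspaces of Banach lattices of finite cotype have GAP (Theorem 1.4(iii)).
* If both $E$ and $E^*$ have GAP, then $E$ has GL₂ (Theorem 1.9).
* If $E$ has cotype 2, no assumption on $E^*$ is needed: GAP and GL₂ are equivalent (Theorem 1.4(i)). In particular, all subspaces of a lattice of cotype 2 have GL₂ (Corollary 1.5).

Conversely, Johnson [J2] showed that a space all of whose subspaces have the Gordon–Lewis property has weak cotype 2; see also [FJ]. Thus, for Banach lattices,
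$$
\text{cotype 2}\ \Longrightarrow\ \text{all subspaces have GL}_2\ \Longrightarrow\ \text{weak cotype 2}. \tag{1}
$$

Problem 1.15 of [CN] asks whether the middle condition implies cotype 2. The authors also suggest looking for a subspace of $T^{(2)}$ that fails GL₂. Their aim was to find a weak Hilbert space that embeds into no lattice of finite cotype. That embedding problem is restated as open in [ACK], together with the question whether every weak Hilbert space embeds into a weak Hilbert space with an unconditional basis.

Some structure of these subspaces was known. Subspaces of quotients of weak Hilbert lattices have bases [NT]. Komorowski and Tomczak-Jaegermann [KT] found subspaces of $T^{(2)}$ without local unconditional structure, but their examples have GL. To my knowledge, all the questions above have remained open.

### New results

**Theorem 1.** There is an absolute constant $C$ such that the following hold.

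**(a)** Let $Y$ have cotype 2, with Gaussian cotype constant $C_2(Y)$. A subspace $E$ of $Y\oplus_1T^{(2)}$ has GAP if and only if it has GL₂, and
$$\operatorname{gl}_2(E)\le C\,(1+C_2(Y))\operatorname{gap}(E).$$

**(b)** Every quotient $F$ of a subspace of $T^{(2)}$, or of a subspace of $(T^{(2)})^*$, satisfies $\operatorname{gl}(F)\le C$.

Part (a) strictly extends [CN, Theorem 1.4(i)]. The space $T^{(2)}$ is a weak Hilbert space of type 2 that contains no copy of $\ell_2$ [J1, P]. By Kwapień's theorem, none of its infinite-dimensional subspaces has cotype 2. So part (b) solves Problem 1.15 negatively, and shows that the subspace of $T^{(2)}$ sought in [CN] does not exist.

The embedding problem is settled by a different space.

**Theorem 2.** Let $\kappa:\mathbb N\to[0,\infty)$ be nondecreasing and unbounded. There is a weak Hilbert space $U$ of type 2 with a 1-unconditional basis, and a subspace $Z\subset U$, with the following properties.

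**(a)** Every $d$-dimensional subspace of $U$ has a subspace of codimension at most $\kappa(d)$ that is 3-isomorphic to a Hilbert space and 3-complemented in $U$.

**(b)** $Z$ has GAP and fails GL₂.

**(c)** $Z^*$ is a weak Hilbert space of cotype 2 that fails GAP. Hence it embeds into no Banach lattice of finite cotype, and in particular into no weak Hilbert space with an unconditional basis.

Thus neither implication in (1) can be reversed, even for weak Hilbert lattices of type 2. The equivalence of GAP and GL₂ extends beyond cotype 2, but not to weak cotype 2.

The main new tool is a change of density in Tsirelson's space (Proposition 5). A fixed point argument then lets us apply it to a Gram–Schmidt basis that itself depends on the density.

## 2. Standard facts

**(F1) Trace duality** [DJT, TJ]. If $D$ is finite-dimensional and $S:E\to D$, then
$$\gamma_1(S)=\sup\{|\operatorname{tr}(SR)|:\ R:D\to E,\ \pi_1(R^*)\le1\}.$$
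Also $\operatorname{gl}(E)=\operatorname{gl}(E^*)$.

**(F2) Pietsch's theorems** [DJT].

* If $\Omega$ is finite and $S$ is defined on a subspace of $\ell_\infty(\Omega)$, there is a probability on $\Omega$ with $\|Sf\|\le\pi_1(S)\,\mathbb E|f|$.
* We have $\pi_2\le\pi_1$. A 2-summing operator $R$ extends to any superspace with the same $\pi_2$-norm. It factors as $BV$, where $V$ maps into a Hilbert space, $\pi_2(V)\le\pi_2(R)$ and $\|B\|\le1$.
* For $u:H\to Y$ there is $A:H\to H$ with $\|uz\|\le|Az|$ and Hilbert–Schmidt norm $\|A\|_{HS}\le\pi_2(u)$.

**(F3)** For $u:H\to Y$ we have $\pi_1(u^*)\le\sqrt{\pi/2}\,\ell(u)$. If $Y$ has cotype 2, then $\pi_2(u)\le C_2(Y)\ell(u)$ [TJ, §12].

**(F4) Maurey's inequality** [LT, §§1.d, 1.f]. For an operator $u$ from $H$ into a Banach lattice $L$, put
$$\sigma(u)=\Big\|\Big(\sum_k(u\zeta_k)^2\Big)^{1/2}\Big\|_L,$$
where $(\zeta_k)$ is an orthonormal basis of $H$. If $L$ has finite cotype, then $\ell(u)\le C_L\sigma(u)$. In particular, a 2-convex lattice of finite cotype has type 2.

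**(F5) Kashin's theorem** [K]. There is an absolute constant $K_0$ such that every $\mathbb R^{2j}$ has a $j$-dimensional subspace on which $|x|\le K_0(2j)^{-1/2}\|x\|_1$.

**(F6) Weak Hilbert spaces** [P]. A space is weak Hilbert if, for some $\delta>0$ and $K$, each $d$-dimensional subspace contains a subspace of dimension at least $\delta d$ that is $K$-Hilbertian and $K$-complemented in the whole space. Such spaces are reflexive and have finite cotype. Their subspaces and duals are weak Hilbert.

**(F7) Kakutani's theorem.** Let $\Phi$ assign to each point of a nonempty compact convex set $\mathcal K\subset\mathbb R^m$ a nonempty convex subset of $\mathcal K$. If $\Phi$ has closed graph, then $v\in\Phi(v)$ for some $v$.

## 3. A change of density in Tsirelson's space

Intervals are intervals of $\mathbb N=\{1,2,\dots\}$. Products and powers of sequences are taken coordinatewise. Sequences are *successive* if the support of each lies entirely to the left of the support of the next.

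Let $W$ be the smallest set of sequences that contains the unit vectors $e_i$, and contains $\frac12(w_1+\dots+w_k)$ whenever $w_1,\dots,w_k\in W$ are successive and supported in $[k,\infty)$. Tsirelson's space $T$ and its convexification $T^{(2)}$ are the completions of $c_{00}$ under
$$
\|a\|_T=\sup_{w\in W}\sum_i w(i)|a(i)|,\qquad \|x\|_{T^{(2)}}=\|x^2\|_T^{1/2}.
$$

Write $\|\cdot\|_*$ for the norm of $T^*$. The definition gives
$$
\sum_{l=1}^k\|a1_{I_l}\|_T\le2\|a\|_T\quad\text{for disjoint intervals }I_1,\dots,I_k\subset[k,\infty). \tag{2}
$$
By duality,
$$
\Big\|\sum_{l=1}^kv_l\Big\|_*\le2\max_l\|v_l\|_*\quad\text{for successive }v_1,\dots,v_k\text{ supported in }[k,\infty). \tag{3}
$$

**Lemma 3.** For every $w\in W$ there is $h\ge w$, with values in $\{0\}\cup\{2^{-p}:p\ge0\}$, such that on each finite interval $I$ either $h$ vanishes or it attains its maximum at no more than $\min I$ points.

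*Proof.* Fix a tree recording a construction of $w$, with $w$ at depth 0 and unit vectors at the leaves. Call the minimum of the support of a vertex its *start*. Let $h(i)$ be the largest value of $2^{-\text{depth}}$ among the vertices with start $i$, or $0$ if there are none. If $e_i$ is a leaf of depth $p$, then $w(i)=2^{-p}$. Hence $h\ge w$.

Suppose $\max_Ih=2^{-p}$. If $p=0$, the maximum is attained only at the start of the root.

If $p\ge1$, each maximum point is the start of a vertex of depth $p$. The parent of that vertex cannot start in $I$, so it starts before $\min I$. The interval spanned by the parent's support therefore contains $\min I$. Vertices of equal depth are successive, so only one vertex of depth $p-1$ has this property. Its number of children is at most its start, which is less than $\min I$. ∎

Fix $m\ge2$, and put $b(n)=10n\,4^{n^2}$. An *admissible tree* is a tree of intervals with root $[1,m]$ such that:

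* the leaves are exactly the singletons;
* every other node $I$, called *internal*, is partitioned by its children;
* an internal node $I$ has at most $b(\min I)$ children, one of which is $\{\min I\}$.

Write $d(I)$ for the depth of $I$. Minima increase strictly along a descending chain of internal nodes. Therefore
$$
\text{distinct internal nodes have distinct minima, and } d(I)\le\min I-1\text{ for internal }I. \tag{4}
$$

The next lemma is a case of the known stability of $T$ under changes of the admissibility condition [CJT, B]. We include a short proof along those lines.

**Lemma 4.** There is an absolute constant $M$ such that, for every admissible tree, the vector $v_0(i)=2^{-d(\{i\})}$, $1\le i\le m$, satisfies $v_0\ge2^{-m}$ and $\|v_0\|_*\le2M$.

*Proof.* The lower bound follows from (4).

By (3), $\|1_{[n,2n)}\|_*\le2$. Splitting into $n$ dyadic intervals then gives $\|1_{[n,n2^n)}\|_*\le4$. For large $n$, two intervals of the latter form cover $[n,2b(n))$. Hence
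$$M:=\sup_n\|1_{[n,2b(n))}\|_*<\infty.$$

For a node $I$ with $n=\min I$, put $v_I=2^{d(I)}v_01_I$, so that $0\le v_I\le1$. Split $v_I$ into its *head*, supported in $[n,2b(n))$, and its *tail*, supported in $[2b(n),\infty)$. The head has norm at most $M$. We show by induction from the leaves that the tail does too.

The tail of a leaf is zero. For internal $I$ we have $v_I=\frac12\sum_Jv_J$, summed over the children of $I$. By induction, $v_I$ is one half of a sum of at most $2b(n)$ successive vectors of norm at most $M$. Restrict these vectors to $[2b(n),\infty)$ and apply (3). This bounds the tail by $M$.

Taking $I$ to be the root proves the lemma. ∎

Put $C_0=2M+1$ and
$$\mathcal K_m=\{v\in\mathbb R^m:\ v\ge2^{-m},\ \|v\|_*\le C_0\}.$$
This set is compact and convex.

**Proposition 5.** Let $\Omega$ be a finite probability space, and let $w_\omega\in W$ for $\omega\in\Omega$. For $1\le j\le m$, let $a_j\ge0$ be supported in $[j,m]$. Then there is $v\in\mathcal K_m$ such that
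$$
\mathbb E\Big(\sum_{i=1}^m a_j(i)\frac{w_\omega(i)^{j+1}}{v(i)^j}\Big)^{1/(j+1)}\le34\,\langle v,a_j\rangle^{1/(j+1)}\qquad(1\le j\le m). \tag{5}
$$

*Proof.* By homogeneity, assume that each nonzero $a_j$ has $\|a_j\|_T=1$. Choose $h_\omega\ge w_\omega$ by Lemma 3, and write $h_\omega(I)=\max_Ih_\omega$.

**Step 1: the tree.** We construct an admissible tree with the following property. Whenever $J$ is an internal child of $I$ and $n=\min I$,
$$
\mathbb E\big[h_\omega(I)1_{\{h_\omega(J)=h_\omega(I)\}}\big]\le n^{-2}\,\mathbb Eh_\omega(I), \tag{6}
$$
$$
\|a_j1_J\|_T\le4^{-n^2}\qquad(j\le n). \tag{7}
$$

Suppose the internal node $I$ has been constructed. Define a measure on $I$ by
$$\nu(\{i\})=\mathbb E\big[h_\omega(I)1_{\{h_\omega(i)=h_\omega(I)\}}\big].$$
Lemma 3 gives $\nu(I)\le n\,\mathbb Eh_\omega(I)$.

Starting at the left end of $I$, take the shortest interval of measure greater than $n^{-3}\nu(I)$, and mark its right endpoint. Repeat from the next point for as long as possible. This marks at most $n^3$ points. Every subinterval of $I$ without a marked point has measure at most $n^{-3}\nu(I)$.

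Next put $a=\sum_{j\le n}a_j$, so that $\|a\|_T\le n$. Run the same procedure with the condition $\|a1_J\|_T>4^{-n^2}$. Suppose it produces $r$ intervals. The last $\lceil r/2\rceil$ of them lie in $[\lceil r/2\rceil,\infty)$, so (2) gives $r\le4n\,4^{n^2}$.

Finally, mark $n$. The children of $I$ are the marked singletons and the maximal intervals of unmarked points. Their number is at most
$$2(1+n^3+4n\,4^{n^2})\le b(n).$$
An internal child $J$ contains no marked point, so (7) holds. The left side of (6) is at most $\nu(J)\le n^{-3}\nu(I)$, so (6) holds as well.

Let $v_0$ be the vector that Lemma 4 associates with this tree.

**Step 2: a maximal estimate along each branch.** Put
$$
\rho_\omega(I)=2^{d(I)}h_\omega(I),\qquad R_j(\omega)=\max\{\rho_\omega(I):I\text{ internal},\ j\in I\}.
$$
The nonzero values of $h_\omega$ are powers of 2. Hence, for any child $J$ of $I$,
$$
\rho_\omega(J)\le\rho_\omega(I)\big(1+1_{\{h_\omega(J)=h_\omega(I)\}}\big). \tag{8}
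$$

Let $I_0\supset I_1\supset\cdots$ be the internal nodes containing $j$, and put $Q_p=\max_{q\le p}\rho_\omega(I_q)$. Then $Q_0\le1$. By (8), (6) and (4),
$$
\mathbb EQ_{p+1}\le\mathbb EQ_p+(p+1)^{-2}\,\mathbb E\rho_\omega(I_p)\le\big(1+(p+1)^{-2}\big)\mathbb EQ_p.
$$
Consequently
$$
\mathbb ER_j\le\prod_{k\ge1}(1+k^{-2})=\frac{\sinh\pi}{\pi}<4. \tag{9}
$$

**Step 3: the exceptional coordinates.** Fix $\omega$. Suppose $n$ is the minimum of an internal node $I$, which is unique by (4). Let $B_n$ be the union of the internal children $J$ of $I$ with $h_\omega(J)=h_\omega(I)>0$. For all other $n$, put $B_n=\emptyset$. By Lemma 3 there are at most $n$ such children. So (7) gives
$$
\|a_j1_{B_n}\|_T\le n\,4^{-n^2}\qquad(j\le n). \tag{10}
$$

We claim that for $j\le i\le m$ at least one of the following holds:

1. $w_\omega(i)/v_0(i)\le4R_j(\omega)$;
2. for some $n>j$, we have $i\in B_n$ and $w_\omega(i)/v_0(i)\le2^{n+1}$.

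Let $J_0$ be the smallest internal node containing both $i$ and $j$. Let $J_0\supset\dots\supset J_t$ be the chain of nodes from $J_0$ to the parent of $\{i\}$. Then
$$w_\omega(i)/v_0(i)\le\rho_\omega(\{i\})\le2\rho_\omega(J_t).$$
If $t=0$, the first alternative holds.

If $t\ge1$, then $j\notin J_1$, so $\min J_1>j$. Also $\rho_\omega(J_1)\le2R_j(\omega)$ by (8). If $\rho_\omega$ is nonincreasing along $J_1,\dots,J_t$, the first alternative holds again.

Otherwise take the last $s\ge1$ with $\rho_\omega(J_{s+1})>\rho_\omega(J_s)$, and put $n=\min J_s>j$. By (8), $J_{s+1}\subset B_n$. By (4), $\rho_\omega(J_t)\le\rho_\omega(J_{s+1})\le2^n$. So the second alternative holds, and the claim is proved.

For $n>j$ we have $(n+1)j\le n^2$. The claim and (10) therefore give
$$
\sum_ia_j(i)w_\omega(i)\Big(\frac{w_\omega(i)}{v_0(i)}\Big)^j
\le(4R_j)^j+\sum_{n>j}2^{n^2}\,n\,4^{-n^2}
\le(4R_j)^j+1.
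$$
The $(j+1)$-st root of the right side is at most $1+4R_j$. By (9), the left side of (5) is at most 17 for every $v\ge v_0$.

**Step 4: normalization.** For each nonzero $a_j$, choose $w^{(j)}\in W$ with $\langle w^{(j)},a_j\rangle\ge\frac12$. Put
$$v=v_0+\sum_j2^{-j}w^{(j)}1_{[1,m]}.$$
Then $v\in\mathcal K_m$ by Lemma 4, and $\langle v,a_j\rangle^{1/(j+1)}\ge\frac12$ whenever $a_j\ne0$. This proves (5), which is trivial when $a_j=0$. ∎

In the application, the vectors $a_j$ depend on $v$.

**Corollary 6.** In Proposition 5, suppose that $a_j=a_j^v$ depends continuously on $v\in\mathcal K_m$. Then some $v\in\mathcal K_m$ satisfies (5) with $a_j=a_j^v$ for all $j$.

*Proof.* Let $\Phi(v)$ be the set of all $v'\in\mathcal K_m$ that satisfy (5) for the vectors $a_j^v$. It is nonempty by Proposition 5, and $\Phi$ has closed graph by continuity.

Fix the vectors $a_j$. The left side of (5), evaluated at $v'$, is an average of weighted $\ell_{j+1}$-norms of the vector $(v'(i)^{-j/(j+1)})_i$. The coordinates of this vector are positive convex functions of $v'$, so the left side is convex in $v'$. The right side is concave in $v'$. Hence $\Phi(v)$ is convex, and (F7) applies. ∎

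## 4. Proof of Theorem 1

Write $X=T^{(2)}$. Both parts follow from one trace inequality.

**Proposition 7.** Let $Y$ be any Banach space and let $E\subset Y\oplus_1X$. For all operators $u=(u_Y,u_X):H\to E$ and $S:E\to H$,
$$
|\operatorname{tr}(Su)|\le55\,\pi_1(S)\big(\pi_2(u_Y)+\sqrt{C_0}\,\sigma(u_X)\big). \tag{11}
$$

*Proof.* **Step 1: domination.** The functionals
$$
(y,x)\mapsto y^*(y)+\langle g\sqrt w,x\rangle,\qquad \|y^*\|\le1,\quad w\in W,\quad \|g\|_{\ell_2}\le1,
$$
form a norming set for $Y\oplus_1X$. Finitely many of them norm the finite-dimensional space $u(H)$ up to a factor 2. By (F2), there is a probability on a finite family $(y_\omega^*,w_\omega,g_\omega)$ such that, for all $z\in H$,
$$
|Suz|\le2\pi_1(S)\Big(\mathbb E|y_\omega^*(u_Yz)|+\mathbb E|\langle g_\omega\sqrt{w_\omega},u_Xz\rangle|\Big). \tag{12}
$$
Choose $m\ge2$ so that all the $w_\omega$ are supported in $[1,m]$.

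**Step 2: a Euclidean norm and a triangular basis.** Fix $\eta>0$. By (F2) and a small perturbation, there is an invertible $A:H\to H$ with
$$\|u_Yz\|\le|Az|,\qquad\|A\|_{HS}\le\pi_2(u_Y)+\eta.$$
For $v\in\mathcal K_m$, define a Euclidean norm on $H$ by
$$|z|_v^2=|Az|^2+\sum_{i\le m}v(i)(u_Xz)(i)^2.$$

For $1\le j\le m+1$, put
$$H_j=\{z\in H:(u_Xz)(i)=0\text{ for all }i<j\}.$$
Then $H_1=H$ and $\dim H_j/H_{j+1}\le1$. Let $\mathcal J=\{j\le m:H_j\ne H_{j+1}\}$.

For $j\in\mathcal J$, let $z_j^v$ be the unique $|\cdot|_v$-unit vector in $H_j$ that is $|\cdot|_v$-orthogonal to $H_{j+1}$ and has $(u_Xz_j^v)(j)>0$. It depends continuously on $v$. Put
$$a_j^v=(u_Xz_j^v)^21_{[1,m]}\quad(j\in\mathcal J),\qquad a_j^v=0\quad(j\notin\mathcal J).$$
Then $a_j^v$ is supported in $[j,m]$.

Fix $v$ as in Corollary 6, and drop the superscript. Adding a $|\cdot|_v$-orthonormal basis of $H_{m+1}$ to $(z_j)_{j\in\mathcal J}$ gives a $|\cdot|_v$-orthonormal basis $\mathcal B$ of $H$.

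In $\mathbb R^m$, put $\xi_j=\sqrt v\,u_Xz_j$ and $r_\omega=w_\omega/v$. The map $z\mapsto\sqrt v\,u_Xz$ is a contraction from $(H,|\cdot|_v)$ to $\ell_2^m$. Hence
$$
\langle v,a_j\rangle=|\xi_j|^2\le1,\qquad\sum_{j\in\mathcal J}\langle c,\xi_j\rangle^2\le|c|^2\quad(c\in\mathbb R^m). \tag{13}
$$

Define
$$\psi_j(\omega)=\Big(\sum_i\xi_j(i)^2r_\omega(i)^{j+1}\Big)^{1/(j+1)}.$$
By (5) and (13), $\mathbb E\psi_j\le34$. Let $\varphi_j(\omega)$ be the least number $2^k$, $k\ge0$, that is at least $2\psi_j(\omega)$. Then $\varphi_j\le1+4\psi_j$, so
$$\mathbb E\varphi_j\le137. \tag{14}$$

**Step 3: a weighted Bessel inequality.** Put
$$t_j(\omega)=\langle g_\omega\sqrt{w_\omega},u_Xz_j\rangle=\langle g_\omega\sqrt{r_\omega},\xi_j\rangle.$$
Fix $\omega$ and suppress it. Write $t_j=t_j'+t_j''$, where $t_j'$ collects the coordinates with $r(i)\le\varphi_j$ and $t_j''$ the remaining ones.

Group the indices $j$ according to the value $\varphi_j=2^k$, and apply (13) to each group with $c=g\sqrt r\,1_{\{r\le2^k\}}$. This gives
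$$
\sum_j\frac{(t_j')^2}{\varphi_j}\le\sum_{k\ge0}2^{-k}\sum_ig(i)^2r(i)1_{\{r(i)\le2^k\}}\le2\sum_ig(i)^2\le2.
$$
By Cauchy–Schwarz,
$$
(t_j'')^2\le\sum_{i:\,r(i)>\varphi_j}r(i)\xi_j(i)^2\le\varphi_j^{-j}\psi_j^{j+1}\le2^{-j-1}\varphi_j.
$$
Thus $\sum_jt_j^2/\varphi_j\le2(2+\frac12)=5$ for every $\omega$. Cauchy–Schwarz on $\Omega$ and (14) now give
$$
\sum_j(\mathbb E|t_j|)^2\le\sum_j\mathbb E\varphi_j\cdot\mathbb E\frac{t_j^2}{\varphi_j}\le685. \tag{15}
$$

**Step 4: the trace.** Each functional $y_\omega^*\circ u_Y$ has norm at most 1 on $(H,|\cdot|_v)$. Therefore
$$\sum_{z\in\mathcal B}\big(\mathbb E|y_\omega^*(u_Yz)|\big)^2\le1.$$
The second term of (12) vanishes on $H_{m+1}$. So (12) and (15) yield
$$
\|Su:(H,|\cdot|_v)\to H\|_{HS}\le2(1+\sqrt{685})\,\pi_1(S)\le55\,\pi_1(S).
$$

If $(\zeta_k)$ is an orthonormal basis for the original norm of $H$, then
$$
\|\mathrm{id}:H\to(H,|\cdot|_v)\|_{HS}^2=\|A\|_{HS}^2+\Big\langle v,\sum_k(u_X\zeta_k)^2\Big\rangle\le(\pi_2(u_Y)+\eta)^2+C_0\,\sigma(u_X)^2.
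$$
The number $|\operatorname{tr}(Su)|$ is at most the product of these two Hilbert–Schmidt norms. Letting $\eta\to0$ proves (11). ∎

**Proof of Theorem 1(a).** We have
$$
\sigma(u_X)^2=\sup_{w\in W}\mathbb E\langle w,(u_X\gamma)^2\rangle\le\ell(u_X)^2\le\ell(u)^2.
$$
By (F3), $\pi_2(u_Y)\le C_2(Y)\ell(u)$. If $E$ has GAP, then (11) gives
$$
|\operatorname{tr}(Su)|\le55\big(C_2(Y)+\sqrt{C_0}\big)\operatorname{gap}(E)\,\pi_1(S)\,\pi_1(u^*).
$$
The estimate for $\operatorname{gl}_2(E)$ follows from (F1).

Conversely, $E$ has finite cotype, so GL₂ implies GAP by [CN, Theorem 1.3]. ∎

**Proof of Theorem 1(b).** Let $E\subset X$, and let $q:E\to F$ be a quotient map. Let $D$ be finite-dimensional, and take $S:F\to D$ and $R:D\to F$.

The map $q^*$ embeds $F^*$ isometrically into $E^*$. By (F2), we can extend $R^*$ to $E^*$ and factor the extension as $BV$, where
$$V:E^*\to H,\qquad B:H\to D^*,\qquad\pi_2(V)\le\pi_1(R^*),\qquad\|B\|\le1.$$
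We may take $H$ finite-dimensional by factoring out $\ker B$. Since $E$ is reflexive, $V=u^*$ for some $u:H\to E$. Then $R=quB^*$.

For $w\in W$, the functionals $f_i(x)=\sqrt{w(i)}\,x(i)$ on $E$ satisfy $\sum_if_i(x)^2\le\|x\|^2$. Hence
$$
\Big\langle w,\sum_k(u\zeta_k)^2\Big\rangle=\sum_i|u^*f_i|^2\le\pi_2(u^*)^2.
$$
Taking the supremum over $w$ gives $\sigma(u)\le\pi_1(R^*)$. Proposition 7 with $Y=\{0\}$ now shows that
$$
|\operatorname{tr}(SR)|=|\operatorname{tr}(B^*Squ)|\le55\sqrt{C_0}\,\pi_1(S)\,\pi_1(R^*).
$$
By (F1), $\operatorname{gl}(F)\le55\sqrt{C_0}$.

The dual of a quotient of a subspace of $X^*$ is a quotient of a subspace of $X$. So the assertion for $X^*$ follows from the self-duality of GL. ∎

Combined with [CN, Corollary 2.3], Theorem 1(b) also gives an extension theorem: every 1-summing operator from a subspace of $T^{(2)}$ into $\ell_2$ has a 1-summing extension to $T^{(2)}$.

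## 5. Proof of Theorem 2

The norm below is modelled on Johnson's modified Tsirelson construction [J1, P]. The difference is that the recursion starts from the transversals of a partition rather than from singletons. The use of large subspaces on which the $\ell_1$- and $\ell_2$-norms are comparable to violate GL goes back to Figiel and Johnson [FJ].

### The space $U$

Replacing $\kappa(d)$ by $\min(\kappa(d),d/2)$, assume that $\kappa(d)\le d/2$. Choose positive integers $d_1<d_2<\cdots$ with $\kappa(d_J)\ge J(J+1)$, and put $N_J=9^{d_J}$.

Partition $\mathbb N$ into successive intervals $G_j$ of cardinality $2j$. Put $\Gamma_J=\bigcup_{j\ge J}G_j$. The complement of $\Gamma_J$ has $J(J-1)$ points.

Define families of finite sets as follows.

* $\mathcal F_0$ consists of the finite sets that meet each $G_j$ in at most one point.
* $A\in\mathcal F_{p+1}$ if, for some $J$, the set $A$ is contained in $\Gamma_J$ and is a union of at most $N_J$ members of $\mathcal F_p$.

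These families increase with $p$ and are closed under taking subsets. Let $U$ be the completion of $c_{00}$ under the norm
$$
\|x\|^2=\sum_{p\ge0}2^{-p-1}\|x\|_{(p)}^2,\qquad\text{where}\quad\|x\|_{(p)}=\sup_{A\in\mathcal F_p}|x1_A|.
$$
The unit vectors form a 1-unconditional basis. The lattice $U$ is 2-convex, since $\|x\|^2$ is a sublinear function of $x^2$. Also $\|x\|_{(0)}\le\|x\|$.

### Proof of (a)

Let $F\subset U$ have dimension $d$, and let $J$ be least with $d\le d_J$. Let $F_0$ consist of the vectors of $F$ supported in $\Gamma_J$. Its codimension in $F$ is at most $J(J-1)\le\kappa(d)$.

Choose a $\frac14$-net $\mathcal N$ in the unit sphere of $F_0$ with at most $9^d\le N_J$ points. For each $x\in\mathcal N$ and $p\ge0$, choose $A_{x,p}\in\mathcal F_p$ with
$$A_{x,p}\subset\Gamma_J,\qquad|x1_{A_{x,p}}|\ge0.9\,\|x\|_{(p)}.$$
Then $A_p=\bigcup_{x\in\mathcal N}A_{x,p}$ belongs to $\mathcal F_{p+1}$.

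Define a Hilbertian seminorm on $U$ by
$$\tau(x)^2=\sum_{p\ge0}2^{-p-1}|x1_{A_p}|^2.$$
We have $\tau(x)\le\sqrt2\,\|x\|$ on $U$, and $\tau\ge0.9$ on $\mathcal N$. Hence, on $F_0$,
$$\tau(x)\ge\big(0.9-\tfrac{\sqrt2}4\big)\|x\|\ge\tfrac12\|x\|.$$
So $F_0$ is $2\sqrt2$-isomorphic to a Hilbert space, and the $\tau$-orthogonal projection of $U$ onto $F_0$ has norm at most $2\sqrt2$. This proves (a).

Since $\kappa(d)\le d/2$, the space $U$ is weak Hilbert. By (F6) and (F4), it has finite cotype and type 2.

### Probability vectors of small norm

Call $\mu$ *block-uniform* if
$$\mu=\sum_j\frac{\lambda_j}{2j}1_{G_j}$$
for a finitely supported probability vector $(\lambda_j)$. We regard $\mu$ both as a sequence and as a probability measure. The next lemma uses the familiar repeated averages argument for Schreier families.

**Lemma 8.** The infimum of $\|\sqrt\mu\|$ over block-uniform $\mu$ is zero.

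*Proof.* We prove the following by induction on $p$: for all $\varepsilon>0$ and $J$, there is a block-uniform $\mu$ supported in $\Gamma_J$ with $\mu(A)\le\varepsilon$ for every $A\in\mathcal F_p$.

For $p=0$, take the uniform measure on $G_j$ with $j$ large.

Assume the statement for $p$, and fix an integer $k\ge2/\varepsilon$. Successively choose $J=J_1<\dots<J_{k+1}$ and block-uniform measures $\mu_l$ supported in $\Gamma_{J_l}\setminus\Gamma_{J_{l+1}}$ such that
$$\mu_l(A)\le\frac{\varepsilon}{2N_{J_l}}\qquad(A\in\mathcal F_p).$$
Put $\mu=\frac1k\sum_{l=1}^k\mu_l$.

Let $A\subset\Gamma_L$ be a union of at most $N_L$ members of $\mathcal F_p$. If $J_{l+1}\le L$, then $\mu_l(A)=0$. If $L\le J_l$, then $\mu_l(A)\le\varepsilon/2$. At most one $l$ satisfies neither condition. Thus $\mu(A)\le\varepsilon/2+1/k\le\varepsilon$, which completes the induction.

If $\mu\le\varepsilon$ on $\mathcal F_p$, then $\|\sqrt\mu\|^2\le\varepsilon+2^{-p-1}$. The lemma follows. ∎

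### Proof of (b) and (c)

Choose $j$-dimensional subspaces $Z_j\subset\mathbb R^{G_j}$ as in (F5), and let $Z$ be their closed linear span in $U$. By [CN, Theorem 1.4(iii)], $Z$ has GAP. The dual $Z^*$ is weak Hilbert by (F6), and it has cotype 2 because $Z$ has type 2.

Fix a block-uniform $\mu$ with coefficients $(\lambda_j)$. Let $H=\bigoplus_{\lambda_j>0}Z_j$, with the norm of $\ell_2$. Since $\mu$ is constant on each $G_j$, we may define
$$
u:H\to Z,\quad uz=\sqrt\mu\,z,\qquad\qquad S:Z\to H,\quad Sx=\sqrt\mu\,x.
$$
Then
$$
\operatorname{tr}(Su)=\sum_jj\cdot\frac{\lambda_j}{2j}=\frac12. \tag{16}
$$

An orthonormal basis $(\zeta_k)$ of $H\subset\ell_2$ satisfies $\sum_k\zeta_k(i)^2\le1$ for each $i$. So (F4) gives
$$
\ell(u)\le C_U\|\sqrt\mu\|. \tag{17}
$$

To estimate $\pi_1(S)$, choose $i_j$ uniformly in $G_j$ and random signs $\varepsilon_j$, all independently. For $x\in Z$, apply (F5), Jensen's inequality and Khintchine's inequality in turn:
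$$
\begin{aligned}
|Sx|&\le K_0\Big(\sum_j\lambda_j\big(\mathbb E|x(i_j)|\big)^2\Big)^{1/2}\\
&\le K_0\,\mathbb E\Big(\sum_j\lambda_jx(i_j)^2\Big)^{1/2}\\
&\le\sqrt2K_0\,\mathbb E\Big|\sum_j\varepsilon_j\sqrt{\lambda_j}\,x(i_j)\Big|.
\end{aligned}
$$
The set $\{i_j:\lambda_j>0\}$ belongs to $\mathcal F_0$. So the last sum has absolute value at most $\|x\|_{(0)}\le\|x\|$. Thus $S$ is dominated by an average of functionals of norm at most 1, and
$$
\pi_1(S)\le\sqrt2K_0. \tag{18}
$$

Suppose $Z$ had GL₂. Then (F1), (F3) and (16)–(18) would give
$$
\tfrac12\le\operatorname{gl}_2(Z)\,\pi_1(S)\,\pi_1(u^*)\le\sqrt\pi\,K_0C_U\operatorname{gl}_2(Z)\,\|\sqrt\mu\|
$$
for every block-uniform $\mu$. This contradicts Lemma 8 and proves (b).

Suppose $Z^*$ had GAP. Since $Z$ is reflexive, $\ell(S^*)\le\operatorname{gap}(Z^*)\pi_1(S)$. Therefore
$$
\tfrac12=\mathbb E\langle S^*\gamma,u\gamma\rangle\le\ell(S^*)\,\ell(u)\le\sqrt2\,K_0C_U\operatorname{gap}(Z^*)\,\|\sqrt\mu\|,
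$$
which again contradicts Lemma 8. Hence $Z^*$ fails GAP. By [CN, Theorem 1.4(iii)], it embeds into no Banach lattice of finite cotype. This proves (c). ∎
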